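\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\PP}{\mathbb P}
\newcommand{\MC}{\mathrm M_{\mathbb C}(0,1)}
\newcommand{\uto}{\rightrightarrows}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[Relative asymptotics: a short proof]{A short proof of the relative
asymptotics of discrete Sobolev orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sobolev orthogonal polynomials, relative asymptotics,
Christoffel--Darboux kernel}
\subjclass[2020]{42C05}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of L\'opez, Marcell\'an
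and Van Assche which compares the orthogonal polynomials of a discrete Sobolev
inner product with those of the underlying complex measure. The problem is
reduced to one linear system of fixed size with a nonsingular limit. The
regularity hypothesis of the original theorem is not needed: each mass point
attracts as many zeros as the rank of the matrix attached to it.
\end{abstract}

\maketitle

\section{Introduction}

Adding finitely many point evaluations of derivatives to an integral inner
product usually destroys the three-term recurrence relation. One way to study
the resulting orthogonal polynomials is to compare them with those of the
integral alone. The same comparison governs the Pad\'e approximation of
Cauchy transforms with additional poles.

Let $\mu$ be a complex measure with compact support $S_\mu$, and let
$c_1,\dots,c_m$ be distinct points of $\C\setminus S_\mu$. We consider the
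bilinear form
\begin{equation}\label{form}
 \langle h,g\rangle=\int hg\,d\mu
 +\sum_{j=1}^m\sum_{i,k=0}^N\gamma^j_{i,k}\,h^{(i)}(c_j)\,g^{(k)}(c_j),
\end{equation}
where the $\Gamma_j=(\gamma^j_{i,k})$ are nonzero complex matrices. Let
$\PP_n$ be the space of polynomials of degree at most $n$. The $n$ conditions
\begin{equation}\label{orth}
 \langle p,S_n\rangle=0,\qquad p\in\PP_{n-1},
\end{equation}
have a nonzero solution in $\PP_n$, and $S_n$ will be the monic solution of
lowest degree. We write $L_n$ for the monic orthogonal polynomials of $\mu$
and $\uto$ for locally uniform convergence. The function
$\varphi(z)=z+\sqrt{z^2-1}$ is the conformal map of $\Cb\setminus[-1,1]$ onto
the exterior of the unit disk. The formula in question is
\begin{equation}\label{main}
 \frac{S_n(z)}{L_n(z)}\uto\Phi(z):=\prod_{j=1}^m
 \left(\frac{(\varphi(z)-\varphi(c_j))^2}{2\varphi(z)(z-c_j)}\right)^{I_j}
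 \qquad\text{in }\Cb\setminus S_\mu,
\end{equation}
with suitable integers $I_j$.

Gonchar \cite{G} obtained \eqref{main} for the forms that come from Pad\'e
approximation. Nevai \cite[\S7]{N} studied the addition of a point mass to a
measure of his class $\mathrm M(0,1)$, and Marcell\'an and Van Assche
\cite{MV} the addition of a term $Mh'(c)g'(c)$. The general result is due to
L\'opez, Marcell\'an and Van Assche \cite[Theorem~4]{LMV}. They proved
\eqref{main}, and its analogue for derivatives, for $\mu$ in a complex
extension $\MC$ of Nevai's class and for \emph{regular} forms. This means
that deleting the zero rows and columns of $\Gamma_j$ leaves a nonsingular
square matrix, whose order is $I_j$. In their closing paragraph they suggested
that the formula should hold without regularity if $I_j=\rank\Gamma_j$.

The proof in \cite{LMV} first develops the asymptotics for rational
modifications of $\mu$, together with limits of integrals containing
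derivatives of orthogonal polynomials. It then expands $S_n$ in the
polynomials of a modified measure, and finds the limiting coefficients by two
different eliminations, one at $\varphi(c_j)$ and one at $1/\varphi(c_j)$. We
know of no other proof of the full statement. Diagonal matrices with a
positive measure were considered again in \cite{MPQU,RMS}. For Hermitian
analogues on the unit circle and on curves, including some semidefinite
matrices, see \cite{BFM,FMP,LM}.

We prove the theorem of \cite{LMV} for arbitrary matrices, with
$I_j=\rank\Gamma_j$, and without modifying the measure. We start from the
representation of $S_n$ by the Christoffel--Darboux kernel. This device goes
back to Uvarov \cite{U} and is standard for Sobolev products; see \cite{MV},
and \cite{AGMM} for a general algebraic version. It leads to a linear system
of fixed size. When several derivatives occur at one point, the equations of
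that system become proportional as $n\to\infty$. Our contribution is a change
of basis, Lemma~\ref{key}, which removes this degeneracy: it turns any $I$
independent differential functionals at $c$ into
$f(c),\dots,f^{(I-1)}(c)$, up to $O(1/n)$. Used once for each argument of
\eqref{form}, it replaces both eliminations of \cite{LMV}. It rests on a
Vandermonde matrix, as does one step of the second of them. The idea of
recognizing the limit as a rational function of $\varphi$ with known zeros is
taken from \cite{G,LMV}.

Section~2 contains the known facts about $\mu$ that we need. They are proved
from the definition of $\MC$, so that no result of \cite{LMV} is used. The
change of basis is in Section~3 and the theorem in Section~4.

\section{Auxiliary results}

The following class was introduced in \cite[Definition~1]{LMV}. It contains
$\mathrm M(0,1)$.

\begin{definition}
A complex measure $\mu$ with compact support belongs to $\MC$ if
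$S_\mu=[-1,1]\cup E$, where $E$ is an at most countable set of isolated
points, and if for all large $n$ there are polynomials
$l_n=\tau_nL_n$ of degree $n$, orthogonal to $\PP_{n-1}$ with respect to
$\mu$, such that $\int l_n^2\,d\mu=1$,
\begin{equation}\label{rec}
 xl_n=\alpha_{n+1}l_{n+1}+\beta_nl_n+\alpha_nl_{n-1},\qquad
 \alpha_n\to\tfrac12,\quad\beta_n\to0,
\end{equation}
and
\begin{equation}\label{bound}
 \sup_n\int|l_nl_{n+k}|\,|d\mu|<\infty\qquad\text{for each fixed }k.
\end{equation}
\end{definition}

From now on $\mu\in\MC$ and $n$ is large. Since $E$ is countable, the open set
$\Cb\setminus S_\mu$ is connected. The computation of moments in the next
proof is that of \cite[Theorem~4.2.13]{N}; compare \cite[Section~3]{LMV}.

\begin{lemma}\label{ratio}
A compact subset of $\Cb\setminus S_\mu$ contains no zero of $l_n$ for large
$n$, and
\begin{align}
 \frac{l_{n-1}}{l_n}&\uto\frac1\varphi
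   &&\text{in }\Cb\setminus S_\mu,\label{rat}\\
 \frac{l_n^{(k)}(z)}{n^k\,l_n(z)}&\uto\Bigl(\frac1{\sqrt{z^2-1}}\Bigr)^k
   &&\text{in }\C\setminus S_\mu,\quad k=0,1,\dots\label{der}
\end{align}
\end{lemma}

\begin{proof}
For $k=0,1$, orthogonality gives
\[
 g_{n,k}(z):=\int\frac{z\,l_{n-k}(x)l_n(x)}{z-x}\,d\mu(x)
 =l_{n-k}(z)\int\frac{z\,l_n(x)}{z-x}\,d\mu(x).
\]
By \eqref{bound} these holomorphic functions are locally uniformly bounded in
$\Cb\setminus S_\mu$. The coefficient of $z^{-s}$ in their expansion at
infinity is $\int x^sl_nl_{n-k}\,d\mu$. Applying \eqref{rec} $s$ times, we see
that it tends to the coefficient of $u^{-k}$ in $2^{-s}(u+u^{-1})^s$, which is
$\frac1\pi\int_0^\pi\cos^s\theta\cos k\theta\,d\theta$. Montel's theorem and
the identity theorem now yield
\[
 g_{n,k}(z)\uto\frac1\pi\int_0^\pi\frac{z\cos k\theta}{z-\cos\theta}\,d\theta
 =\frac{z}{\varphi(z)^k\sqrt{z^2-1}}\qquad\text{in }\Cb\setminus S_\mu .
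\]
For $k=0$ the limit has no zeros, while $g_{n,0}$ vanishes wherever $l_n$
does. This proves the first assertion, and \eqref{rat} follows from
$l_{n-1}/l_n=g_{n,1}/g_{n,0}$.

The logarithmic derivative of \eqref{rat} is
$l_n'/l_n-l_{n-1}'/l_{n-1}\uto\varphi'/\varphi=1/\sqrt{z^2-1}$. Averaging over
$n$ gives \eqref{der} for $k=1$. If $e_{n,k}$ is the left side of \eqref{der},
then $e_{n,k+1}=e_{n,k}e_{n,1}+e_{n,k}'/n$, and the general case follows by
induction.
\end{proof}

The Christoffel--Darboux kernel
\[
 K_n(z,w)=\alpha_n\,\frac{l_n(z)l_{n-1}(w)-l_{n-1}(z)l_n(w)}{z-w}
\]
is a polynomial of degree at most $n-1$ in each variable. Since $l_k$ need not
exist for small $k$, we check its reproducing property directly.

\begin{lemma}\label{kernel}
We have
\begin{equation}\label{rep}
 \int K_n(z,x)p(x)\,d\mu(x)=p(z),\qquad p\in\PP_{n-1},
\end{equation}
and
\begin{equation}\label{H}
 H_n(z,w):=\frac{K_n(z,w)}{l_n(z)l_n(w)}\uto
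 H(z,w):=\frac1{\varphi(z)\varphi(w)-1}
 \qquad\text{in }(\C\setminus S_\mu)^2 .
\end{equation}
\end{lemma}

\begin{proof}
The quotient $(p(z)-p(x))/(z-x)$ has degree at most $n-2$ in $x$, so it is
orthogonal to $l_{n-1}$ and $l_n$. Hence the integral in \eqref{rep} equals
$p(z)\int K_n(z,x)\,d\mu(x)$, and it suffices to prove \eqref{rep} for
$p=l_{n-1}$. This case holds because $\alpha_n\tau_n=\tau_{n-1}$, so that
$K_n(z,x)-l_{n-1}(z)l_{n-1}(x)$ has degree at most $n-2$ in $x$.

With $r_n=l_{n-1}/l_n$ we have $H_n(z,w)=\alpha_n(r_n(w)-r_n(z))/(z-w)$. By
\eqref{rat}, and Cauchy's formula near the diagonal, this converges locally
uniformly to $(1/\varphi(w)-1/\varphi(z))/(2(z-w))$. The limit is $H$, since
$2z=\varphi(z)+1/\varphi(z)$ gives
\begin{equation}\label{jouk}
 2(z-w)=\bigl(\varphi(z)-\varphi(w)\bigr)
 \Bigl(1-\frac1{\varphi(z)\varphi(w)}\Bigr).
\end{equation}
This proves \eqref{H}.
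\end{proof}

\section{Asymptotics for differential functionals at a mass point}

By \eqref{der}, every derivative of $l_nf$ at a point $c\notin S_\mu$ is, to
leading order, a multiple of $f(c)$. Linear combinations recover the
subsequent derivatives of $f$, and do so without gaps. For instance, the
orders $0$ and $2$ produce $f'$ rather than $f''$:
\[
 \frac1{2l_n'}\Bigl((l_nf)''-\frac{l_n''}{l_n}\,(l_nf)\Bigr)
 =f'+\frac{l_n}{2l_n'}f''=f'+O(1/n).
\]
Here is the general statement.

\begin{lemma}\label{key}
Let $c\in\C\setminus S_\mu$, and let $A=(A_1,\dots,A_I)^T$ be a column of
linearly independent functionals $A_rf=\sum_{i=0}^Na_{r,i}f^{(i)}(c)$. For $f$
holomorphic at $c$ put
\[
 Jf=\bigl(f(c),f'(c),\dots,f^{(I-1)}(c)\bigr)^T,\qquad
 \|f\|=\max_{i\le N}|f^{(i)}(c)|.
\]
There are invertible $I\times I$ matrices $X_n\to0$ such that
\[
 X_nA(l_nf)=Jf+O(\|f\|/n),
\]
with a constant independent of $f$ and $n$.
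\end{lemma}

\begin{proof}
We may multiply $A$ by a fixed invertible matrix. After row reduction we can
therefore assume that $A_rf=f^{(d_r)}(c)+{}$derivatives of lower order, with
$d_1<\dots<d_I$. Put $t=n/\sqrt{c^2-1}$. By \eqref{der},
$l_n^{(k)}(c)=(1+o(1))\,t^k\,l_n(c)$ for each $k$. Leibniz' rule then gives
\begin{equation}\label{leib}
 \frac{A_r(l_nf)}{t^{d_r}\,l_n(c)}
 =\sum_{k=0}^Nb_{r,k}(n)\,\frac{f^{(k)}(c)}{t^k},
 \qquad b_{r,k}(n)\to\binom{d_r}{k},
\end{equation}
where the $b_{r,k}(n)$ do not depend on $f$. Let $M_n$ be the square matrix of
the $b_{r,k}(n)$ with $0\le k<I$. Its limit is nonsingular, because a
polynomial $\sum_{k<I}y_k\binom xk$ that vanishes at the $I$ points $d_r$ is
zero. Hence $M_n^{-1}$ exists and is bounded for large $n$.

The terms with $k\ge I$ in \eqref{leib} are $O(n^{-I}\|f\|)$. With
$D=\diag(1,t,\dots,t^{I-1})$, the column of right sides is thus
$M_nD^{-1}Jf+O(n^{-I}\|f\|)$. Multiplying by $DM_n^{-1}=O(n^{I-1})$, we obtain
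the required estimate with
\[
 X_n=\frac1{l_n(c)}\,DM_n^{-1}\diag(t^{-d_1},\dots,t^{-d_I}).
\]
Finally $X_n=O(n^{I-1}/|l_n(c)|)\to0$, since $|l_n(c)|$ grows geometrically by
\eqref{rat}.
\end{proof}

\section{Relative asymptotics for discrete Sobolev products of arbitrary rank}

\begin{theorem}\label{thm}
Let $\mu\in\MC$, let $c_1,\dots,c_m\in\C\setminus S_\mu$ be distinct, and let
$S_n$ be defined by \eqref{form} and \eqref{orth}. Put $I_j=\rank\Gamma_j$.
Then $\deg S_n=n$ for all large $n$, and for every fixed $\nu=0,1,2,\dots$
\begin{equation}\label{mainnu}
 \frac{S_n^{(\nu)}(z)}{L_n^{(\nu)}(z)}\uto\Phi(z)=\prod_{j=1}^m
 \left(\frac{(\varphi(z)-\varphi(c_j))^2}{2\varphi(z)(z-c_j)}\right)^{I_j}
 \qquad\text{in }\Cb\setminus S_\mu .
\end{equation}
Exactly $I_j$ zeros of $S_n$ tend to $c_j$, and any neighborhood of $S_\mu$
contains all the remaining zeros for large $n$.
\end{theorem}

\begin{proof}
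Factor $\Gamma_j=U_j^TV_j$, where $U_j$ and $V_j$ each consist of $I_j$
linearly independent rows. Each row defines a differential functional at $c_j$.
Collect the functionals of all the $U_j$ in a column $A$ and those of all the
$V_j$ in a column $B$, both of length $I=I_1+\dots+I_m$. Then
\begin{equation}\label{AB}
 \langle h,g\rangle=\int hg\,d\mu+(Ah)^TBg .
\end{equation}
Now let $Jf$ be the column of the values $f^{(k)}(c_j)$, $1\le j\le m$,
$0\le k<I_j$, and let $\|f\|=\max_{j,\,i\le N}|f^{(i)}(c_j)|$.
Lemma~\ref{key}, applied at each $c_j$, gives invertible block diagonal
matrices $X_n,Y_n\to0$ with
\begin{equation}\label{XY}
 X_nA(l_nf)=Jf+O(\|f\|/n),\qquad Y_nB(l_nf)=Jf+O(\|f\|/n).
\end{equation}
Taking $f=H_n(z,\cdot)$ and using \eqref{H}, we find
\begin{equation}\label{psi}
 \psi_n(z):=\frac{X_nAK_n(z,\cdot)}{l_n(z)}\uto\psi(z):=JH(z,\cdot)
 \qquad\text{in }\C\setminus S_\mu .
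\end{equation}

\emph{The linear system.} Let $\lambda_n=1$ if $\deg S_n=n$ and $\lambda_n=0$
otherwise, so that $\tau_nS_n-\lambda_nl_n\in\PP_{n-1}$. The polynomial
$K_n(z,\cdot)$ is orthogonal to $l_n$ with respect to $\mu$, and to $S_n$ with
respect to \eqref{AB}. Hence, by \eqref{rep},
\[
 \tau_nS_n(z)-\lambda_nl_n(z)=\int K_n(z,x)\,\tau_nS_n(x)\,d\mu(x)
 =-\bigl(AK_n(z,\cdot)\bigr)^TB(\tau_nS_n).
\]
Define $\xi_n\in\C^I$ by $B(\tau_nS_n)=X_n^T\xi_n$. The last formula becomes
\begin{equation}\label{repr}
 \tau_nS_n=l_n\,(\lambda_n-\psi_n^T\xi_n),
\end{equation}
and applying $Y_nB$ to it gives
\begin{equation}\label{sys}
 \bigl[\,Y_nX_n^T+Y_nB(l_n\psi_n^T)\,\bigr]\xi_n=\lambda_n\,Y_nBl_n .
\end{equation}
(A column of functionals applied to a row of functions is a matrix.) We have
$Y_nX_n^T\to0$. By \eqref{XY} and \eqref{psi}, the matrix in brackets
therefore tends to $G=J\psi^T$. Also $Y_nBl_n\to J1$, where $1$ is the
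constant function.

\emph{The limiting system.} We claim that for $\lambda\in\C$ and $\xi\in\C^I$
\begin{equation}\label{claim}
 G\xi=\lambda\,J1\quad\Longrightarrow\quad\lambda-\psi^T\xi=\lambda\Phi .
\end{equation}
Put $u=\varphi(z)$ and $v_j=\varphi(c_j)$. The $v_j$ are distinct, $|v_j|>1$,
and $\varphi'(c_j)\neq0$. The entries of $\psi$ are
\[
 \frac{\partial^k}{\partial w^k}\,\frac1{u\varphi(w)-1}\bigg|_{w=c_j},
 \qquad 1\le j\le m,\quad 0\le k<I_j .
\]
Each is a rational function of $u$ that vanishes at infinity and has a single
pole, at $1/v_j$, of order exactly $k+1$. These entries are therefore linearly
independent, and
\[
 F:=\lambda-\psi^T\xi=\frac{P(u)}{\prod_j(u-1/v_j)^{I_j}},\qquad
 P(u)-\lambda u^I\in\PP_{I-1}.
\]
The hypothesis of \eqref{claim} says that $JF=0$, that is, $P$ vanishes to
order at least $I_j$ at each $v_j$. Thus $P(u)=\lambda\prod_j(u-v_j)^{I_j}$.
This proves \eqref{claim}, because \eqref{jouk} gives
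\begin{equation}\label{blaschke}
 \Phi(z)=\prod_{j=1}^m\Bigl(\frac{u-v_j}{u-1/v_j}\Bigr)^{I_j}.
\end{equation}
For $\lambda=0$, \eqref{claim} shows that $G\xi=0$ forces $\psi^T\xi=0$, and
hence $\xi=0$. So $G$ is nonsingular.

\emph{Conclusion.} For large $n$ the matrix in \eqref{sys} is nonsingular. If
$\lambda_n$ were $0$, we would get $\xi_n=0$, and $S_n=0$ by \eqref{repr}. So
$\lambda_n=1$, that is, $\deg S_n=n$. Now \eqref{sys} gives
$\xi_n\to\xi=G^{-1}J1$, and by \eqref{repr}, \eqref{psi} and \eqref{claim}
\[
 F_n:=\frac{S_n}{L_n}=1-\psi_n^T\xi_n\uto1-\psi^T\xi=\Phi
 \qquad\text{in }\C\setminus S_\mu .
\]
For the derivatives, Leibniz' rule and \eqref{der} give
\[
 \frac{S_n^{(\nu)}}{L_n^{(\nu)}}
 =\sum_{k=0}^\nu\binom\nu kF_n^{(k)}\,\frac{l_n^{(\nu-k)}}{l_n^{(\nu)}}
 =F_n+O(1/n),
\]
locally uniformly in $\C\setminus S_\mu$.

To include infinity, take a disk $|z|<R$ containing $S_\mu$. For large $n$ it
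contains the zeros of $L_n$ by Lemma~\ref{ratio}, and those of $L_n^{(\nu)}$
by the Gauss--Lucas theorem. Thus $S_n^{(\nu)}/L_n^{(\nu)}-\Phi$ is
holomorphic for $R\le|z|\le\infty$, and the maximum principle extends the
convergence on $|z|=R$ to that whole set. This proves \eqref{mainnu}.

By \eqref{blaschke}, the only zeros of $\Phi$ in $\Cb\setminus S_\mu$ are the
$c_j$, with multiplicities $I_j$. The assertion about the zeros of $S_n$
follows from Hurwitz' theorem and Lemma~\ref{ratio}.
\end{proof}

In \cite{LMV} the discrete part of the inner product is written as
$\sum_j\sum_{i\le N_j}h^{(i)}(c_j)\mathcal L_{j,i}(g;c_j)$, with differential
operators $\mathcal L_{j,i}g=\sum_k\gamma^j_{i,k}g^{(k)}$. This is
\eqref{form} once the matrices are padded with zeros. Zero rows and columns do
not affect the rank, so for a regular form the exponent $I_j$ of \cite{LMV} is
$\rank\Gamma_j$. We have therefore proved:

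\begin{corollary}
Theorem~4 of \cite{LMV} holds as stated there. It remains true for nonregular
inner products if $I_j$ is taken to be the rank of $\Gamma_j$.
\end{corollary}

The proof also shows why the sizes of the masses do not appear in $\Phi$. If
$\Gamma_j$ is multiplied by a nonzero constant, we may multiply the $j$th
block of $A$ and divide the $j$th block of $X_n$ by that constant. The only
coefficient of \eqref{sys} that changes is $Y_nX_n^T$, which tends to zero
geometrically.

\end{document}
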